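\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Rational Curves and Gromov-Witten Invariants of the Plane Blown Up at Nine Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract:} This paper studies rational curves on the
blow-up of $\P^2$ at nine very general points. We prove that the rigid
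ones are nodal, and that the general member of every complete family
is nodal. As an application we show that the genus zero Gromov-Witten
invariants of this surface are enumerative. This settles the first
case, that of nine points, of a question left open by G\"ottsche and
Pandharipande.

\tableofcontents
\bigskip

\noindent 2020 {\it Mathematics Subject Classification}: 14N10, 14N35, 14J26

\section{Introduction}

This paper determines the singularities of the rational curves counted
by the Gromov-Witten invariants of the plane blown up at nine very
general points. We work over $\C$.

Let $X_r$ be the blow-up of $\P^2$ at $r$ very general points, and let
$\beta = dH - \sum a_i E_i$ with $d>0$ and $a_i \geq 0$. Rational
curves in the class $\beta$ are expected to depend on
$n = 3d-1-\sum a_i$ parameters. G\"ottsche and Pandharipande \cite{GP}
computed the genus zero invariants $N_\beta$ with $n$ point
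conditions. They proved that $N_\beta$ is an actual number of curves
if $n>0$ or if some $a_i$ equals $1$ or $2$. They left open whether
this is so for the remaining classes.

When $r \leq 8$, the only curves with $n=0$ are the exceptional curves
and the anticanonical curves of $X_8$, and no difficulty arises. The
question therefore begins at $r=9$, where it has the following
features.

\begin{enumerate}
\item There are infinitely many classes to treat, namely
  $$\beta_k = 3kH - k(E_1 + \cdots + E_8) - (k-1)E_9, \qquad k \geq 4,$$
  and their Cremona transforms. The class $\beta_k$ has degree at
  least $k-1$ on every exceptional curve, so no Cremona transformation
  brings it within the range of \cite{GP}.

\item The curves are rigid. One counts with multiplicity one exactly
  when its normalization is an immersion, and the usual way to exclude
  cusps is to move the curve.

\item When the surface is specialized, the curves can become
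  non-reduced, and the limiting stable maps can be ramified. The
  singularities cannot be read off from the limit alone.
\end{enumerate}

The contents of the paper are as follows. \smallskip

\noindent {\bf Notation.} The {\it degree} of a curve $C \subset X_r$
will mean $-K \cdot C$, which equals $n+1$. A rational curve is always
reduced and irreducible. It is {\it nodal} if its singularities on
$X_r$, if any, are ordinary double points. \smallskip

\noindent {\bf The limits.} We specialize the nine points to the base
points of a pencil of cubics. A rational curve of degree one then
breaks into a section and multiples of nodal fibers (\S 3.1). After a
nodal fiber is unrolled to an infinite chain, the nearby surface
becomes a fibration in affine conics $xy = z - \lambda_i$, with one
singular conic for each $i \in \Z$. Our curve becomes a section of
this fibration. It must choose a line in each singular conic, and
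these choices determine its equation up to a unit (\S 3.2). \smallskip

\noindent {\bf The nodes.} We find the double points of the curve by
intersecting this section with its translates. We first do so in
examples (\S 4). In general we obtain as many disjoint pairs of
identified points as the arithmetic genus allows. Hence {\it every
rational curve of degree one on $X_9$ is nodal} (Theorem
\ref{rigid}). A different argument treats curves that move
(Proposition \ref{moving}). Its main case is degree two, where we
follow a singular point until it reaches the anticanonical curve.
\smallskip

\noindent {\bf The method.} The use of an elliptic surface, the
unrolling of its nodal fibers and the resulting appearance of
partitions are due to Bryan and Leung \cite{BL}, who computed the
virtual numbers $N_{\beta_k}$ in this way. The closest precedent for
Theorem \ref{rigid} is Chen's theorem \cite{Chen} that rational curves
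in the primitive class of a general K3 surface are nodal. We follow
his plan of degenerating to an elliptic surface and accounting for all
the nodes near the singular fibers. Our local analysis is different
from his. It rests on unique factorization in $\C[[z,s]]$ and gives
the position of each node. For curves of degree at least four we use
the classical normal bundle argument of Zariski and Arbarello-Cornalba
(see \cite{AC}, \cite{DS}, \cite{Vakil}). For nodality on Del Pezzo
surfaces see \cite{IKS}. \smallskip

\noindent {\bf Gromov-Witten invariants of $X_r$.} We conclude that
{\it $N_\beta$ is the number of rational curves of class $\beta$
through $n$ general points, and all these curves are nodal, whenever at
most nine of the $a_i$ exceed two} (Theorem \ref{main}). This includes
every such class $\beta$ on $X_9$ with $n \geq 0$. We do not answer
the question for all $r$. The classes with $n=0$ that have ten or more
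multiplicities, all at least three, are not treated here.

\section{Preliminaries}

\subsection{Blow-ups of the plane}

We call points of $\P^2$ {\bf very general} if their affine
coordinates are algebraically independent over $\Q$. Such a
configuration avoids every proper closed condition defined over $\Q$.
We write $H$ for the pull-back of a line and $E_i$ for the exceptional
curves of $X_r$. The next lemma is well known (compare \cite{GP}, \S 4).

\begin{lemma}\label{positive}
  Every rational curve on $X_r$ has degree at least one. The surface
  $X_9$ has a unique anticanonical divisor $E$. It is a smooth curve of
  genus one, and it meets every curve on $X_9$.
\end{lemma}

\noindent {\bf Proof:} Choose $r$ points on a smooth cubic which,
together with the hyperplane class, are linearly independent in its
Picard group. Let $X$ be their blow-up and $E$ the proper transform of
the cubic. Then $\Pic X \rightarrow \Pic E$ is injective, so no curve
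is disjoint from $E$. Since $E$ is not rational, no non-zero class of
degree $\leq 0$ is represented by a genus zero stable map to $X$. The
relative space of stable maps is proper over the space of
configurations, so the same holds on $X_r$. Nine very general points
lie on a unique cubic, which is smooth, and they satisfy the
independence condition on it. $\Box$

\subsection{Spaces of rational curves}

We refer to \cite{FP} for stable maps. Let
$M^*(X,\beta) \subset \overline{M}_{0,0}(X,\beta)$ be the open set of
maps $f: \P^1 \rightarrow X$ that are birational onto their image. If
$\beta$ has degree $m$, every component of $M^*(X,\beta)$ has
dimension at least $m-1$. The normal sheaf $\NN_f$ modulo its torsion
is $\O_{\P^1}(m-2-\rho)$, where $\rho$ is the number of zeros of $df$,
counted with multiplicity.

\begin{lemma}\label{immersed}
  If $m \geq 2$, every component of $M^*(X,\beta)$ has dimension
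  $m-1$. Its general member $f$ is an immersion with
  $\NN_f \cong \O_{\P^1}(m-2)$, and is a smooth point with tangent
  space $H^0(\NN_f)$.
\end{lemma}

\noindent {\bf Proof:} By the lemma of Arbarello and Cornalba
\cite{AC}, the tangent space to the reduced component at a general
point injects into $H^0(\NN_f/\mathrm{torsion})$. Hence
$1 \leq m-1 \leq \max(m-1-\rho,0)$, so $\rho = 0$. The rest follows
from $H^1(\NN_f)=0$. $\Box$ \smallskip

We will recognize nodal curves by the following count.

\begin{lemma}\label{pairs}
  Let $C$ be a rational curve of arithmetic genus $k$ on a smooth
  surface. Suppose its normalization contains $k$ pairwise disjoint
  two-element sets, each of which maps to a single point of $C$. Then
  $C$ is nodal, and no other two points of the normalization have the
  same image.
\end{lemma}

\noindent {\bf Proof:} Let $b_p$ be the number of branches at a
singular point $p$, and $\delta_p \geq 1$ its delta invariant. Then
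$$k \leq \sum_p \left\lfloor \frac{b_p}{2} \right\rfloor \leq \sum_p \binom{b_p}{2} \leq \sum_p \delta_p = k.$$
Equality holds term by term, which forces $b_p=2$ and $\delta_p=1$.
$\Box$

\subsection{The known results on the invariants}

The first result we quote is Theorem 4.1 of \cite{GP}.

\begin{theorem}\label{GPthm}
  Let $\beta = dH - \sum a_iE_i$ with $d>0$, $a_i \geq 0$ and
  $n \geq 0$. Assume that $n>0$ or that some $a_i \in \{1,2\}$. Then
  $N_\beta$ is the number of genus zero stable maps to $X_r$ of class
  $\beta$ through $n$ general points, and each of them is an immersion
  of $\P^1$.
\end{theorem}

An immersion of $\P^1$ is birational onto its image, since a multiple
cover of $\P^1$ ramifies. The second result, from \S 6 of \cite{BL},
is needed only for numerical values:
\begin{equation}\label{BLformula}
1 + \sum_{k \geq 1} N_{\beta_k} q^k = \prod_{j \geq 1} (1-q^j)^{-12}.
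\end{equation}

\section{The limits of rigid rational curves}

In this section we degenerate a rational curve of degree one on $X_9$
and find its equation near each fiber that appears in the limit.

\subsection{Constraints on the limit}

\noindent {\bf Notation.} Let $Y$ be the blow-up of $\P^2$ at the base
points of a general pencil of cubics, and let
$\pi: Y \rightarrow \P^1$ be the elliptic fibration. Its fibers are
reduced and irreducible, of class $F=-K$. Twelve of them have one node,
and the others are smooth.

Let $A = \C[[s]]$, with valuation $v$. Extend the base points to nine
$A$-points of $\P^2$ whose coordinates are algebraically independent
over $\Q$. Blowing them up gives a smooth projective family $\X$ over
$A$ with special fiber $Y$. There is an isomorphism from an algebraic
closure of $\C((s))$ to $\C$ that takes these coordinates to those of
the points defining $X_9$. It therefore suffices to study curves on
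the geometric generic fiber of $\X$.

Let $C$ be a rational curve of degree one on this fiber. After
replacing $s$ by a root of $s$, its normalization extends to a family
of stable maps $f: \CC \rightarrow \X$ over $A$. Let $\CC_0$ be the
special fiber.

\begin{lemma}\label{limit}
  One component $C_0$ of $\CC_0$ maps isomorphically to a section of
  $\pi$. The other components form disjoint trees $T$, each attached
  to $C_0$ at one point, which map onto distinct nodal fibers. If
  $f_*[T] = k_T F$, then the arithmetic genus of $C$ is $\sum_T k_T$.
  There is a birational morphism $\CC \rightarrow \P^1_A$ that
  contracts the trees and is an isomorphism on $C_0$ and on the generic
  fiber.
\end{lemma}

\noindent {\bf Proof:} The map $\pi \circ f$ has degree one on
$\CC_0$. So it is an isomorphism on one component $C_0$ and is
constant on the others. Distinct trees meet $C_0$ at distinct points
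and hence map to distinct fibers. By stability no tree maps to a
point, so these fibers are rational. A section $S$ has
$S^2 = K \cdot S = -1$, so the class $S+kF$ has arithmetic genus $k$.

The line bundle $f^*\omega_{\X/A}^{-1}$ has degree one on $C_0$ and
degree zero on the other components. Since $\CC_0$ has genus zero,
this bundle is generated by two sections and has no higher cohomology.
It defines the required morphism. $\Box$ \smallskip

We call the trees $T$ the {\bf tails} of the limit.

\subsection{Explicit equations near a nodal fiber}

\noindent {\bf The chain.} Fix a tail $T$, and let $\Phi \subset Y$ be
its image. The universal cover of $\Phi$ is an infinite chain $\Gamma$
of smooth rational curves. It is the union of the open sets
$$U_j = \operatorname{Spec} \C[x_j,y_j]/(x_jy_j), \qquad j \in \Z,$$
where $U_j$ is glued to $U_{j+1}$ by $y_jx_{j+1}=1$. Let $\Gamma_j$ be
the component on which $x_j$ is a coordinate. The deck group is
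generated by an automorphism $\sigma$ with
$\sigma(\Gamma_j) = \Gamma_{j+1}$. We have
\begin{equation}\label{cohomology}
H^0(\Gamma,\O_\Gamma) = \C, \qquad H^1(\Gamma,\O_\Gamma)=0.
\end{equation}
Indeed, a \v{C}ech cocycle is a sequence of Laurent polynomials in the
$y_j$. The positive powers extend to $U_j$, the negative powers extend
to $U_{j+1}$, and the constants can be removed recursively.

The \'etale cover $\Gamma \rightarrow \Phi$ extends uniquely to every
infinitesimal neighborhood of $\Phi$ in $\X$. We obtain a formal
scheme $\W$ with an action of $\sigma$, \'etale over the completion of
$\X$ along $\Phi$. Let $\U_j \subset \W$ be the open set supported on
$U_j$.

\begin{proposition}\label{normalform}
  The ring $R = H^0(\W,\O_\W)$ is a power series ring $\C[[z,s]]$.
  There are $\lambda_j \in sA$ and lifts of $x_j,y_j$ to $\U_j$ with
  the following properties, where $h_j = z - \lambda_j$.

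  1. $\O(\U_j)$ is the $(z,s)$-adic completion of
  $R[x_j,y_j]/(x_jy_j - h_j)$, and $y_jx_{j+1}=1$ on
  $\U_j \cap \U_{j+1}$.

  2. $\sigma^* h_{j+1} \in R^\times h_j$ and
  $\sigma^* x_{j+1} \in R^\times x_j$.

  3. The element $\epsilon = \lambda_1 - \lambda_0$ is not zero, and
  $(\lambda_j - \lambda_0)/\epsilon \in j + sA$ for every $j$.
\end{proposition}

\noindent {\bf Proof: The ring $R$.} Let $\II$ be the ideal of
$\Gamma$ in $\W$, and let $z_0$ be a local coordinate on $\P^1$ at
$\pi(\Phi)$. The bundle $\II/\II^2$ has a trivial subbundle generated
by $s$, with trivial quotient generated by $z_0$. By
(\ref{cohomology}), $z_0$ lifts to a section of $\II/\II^2$. Hence all
the bundles $\II^i/\II^{i+1} = \operatorname{Sym}^i(\II/\II^2)$ are
trivial. Using (\ref{cohomology}) again, this section lifts to a
function $z$ on $\W$, and $R = \C[[z,s]]$. Let $\m$ be its maximal
ideal. Since $z,s$ is a regular sequence generating $\II$, the formal
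scheme $\W$ is flat over $R$. Since $z_0$ is invariant under $\sigma$,
the series $\tau = \sigma^* z$ satisfies
\begin{equation}\label{tau}
\tau \equiv z \mod (s) + \m^2.
\end{equation}

\noindent {\bf The charts.} We solve the equations $x_jy_j = h_j$ and
$y_jx_{j+1} = 1$ by successive approximation, at first allowing
arbitrary $h_j \in \m$. Suppose they hold modulo $\m^i$, $i \geq 1$.
The errors modulo $\m^{i+1}$ are functions on $U_j$ and on
$U_j \cap U_{j+1}$ with values in $\m^i/\m^{i+1}$.

The error in the first equation has the form $c + ax_j + by_j$ with $c$
constant. We remove it by adding $c$ to $h_j$, subtracting $a$ from
$y_j$ and subtracting $b$ from $x_j$. Now write
$y_jx_{j+1} = 1 + e_j$. By (\ref{cohomology}) we have
$e_j = g_j - g_{j+1}$ with $g_j$ defined on $U_j$. Replacing
$(x_j,y_j)$ by $(x_j(1+g_j),\, y_j(1-g_j))$ solves both equations
modulo $\m^{i+1}$.

In the limit we get a map from the completion of
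$R[x_j,y_j]/(x_jy_j-h_j)$ to $\O(\U_j)$. It is an isomorphism modulo
$\m$, hence an isomorphism by flatness. Since $Y$ is smooth at the
node of $\Phi$, the series $h_j(z,0)$ has a simple zero. So $h_j$ is a
unit times $z - \lambda_j$ for some $\lambda_j \in sA$. We remove
these units by replacing $(x_j,y_j)$ with $(c_jx_j,\, y_j/c_{j+1})$,
choosing $c_j \in R^\times$ recursively. This proves 1. \smallskip

\noindent {\bf The deck transformation.} The singular locus of $\U_j$
over $R$ has ideal $(x_j,y_j)$, whose intersection with $R$ is
$(h_j)$. Hence $\sigma^*h_{j+1} \in R^\times h_j$. The minimal primes
over $(h_j)$ in $\O(\U_j)$ are $(x_j)$ and $(y_j)$. They are
distinguished by the component of $\Gamma$ on which they vanish, and
their generators are not zero divisors. Therefore
$$\sigma^*x_{j+1} = w_jx_j, \qquad \sigma^*y_{j+1} = w_j'y_j$$
for units $w_j,w_j'$ on $\U_j$. The equations in 1 give
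$w_jw_j' \in R^\times$ and $w_j'w_{j+1}=1$. Thus
$w_{j+1}/w_j \in R^\times$ on the overlap, and suitable
$R^\times$-multiples of the $w_j$ glue to a function on $\W$. It
follows that $w_j \in R^\times$. This proves 2. \smallskip

\noindent {\bf The singular conics.} By 2 we have
$\lambda_{j+1} = \tau(\lambda_j)$. By (\ref{tau}),
$$\tau(a) - \tau(b) \in (a-b)(1+sA) \qquad \mbox{for } a,b \in sA.$$
So 3 follows once we know that $\epsilon \neq 0$.

If $\epsilon=0$, all the $h_j$ coincide. The ideal $(h_0)$ is then
invariant under $\sigma$ and descends to the completion of $\X$ along
$\Phi$. It defines a compatible system of flat deformations of $\Phi$
in $\X$ over the rings $A/(s^i)$. By Grothendieck's existence theorem
(\cite{EGA}, \S 5.1) this system comes from a relative divisor
$D \subset \X$ with special fiber $\Phi$. Since $H^1(Y,\O_Y)=0$, the
divisor $D$ is anticanonical. Its formal equation at the node is
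$x_0y_0=0$, so its generic fiber is singular. This contradicts Lemma
\ref{positive}. $\Box$ \smallskip

\noindent {\bf Points of $\W$.} By a point of $\W$ we mean a section
over $\operatorname{Spf} A$. It has a coordinate $z \in sA$. We call
$z$ {\bf ordinary} if it differs from all the $\lambda_j$. A point
with ordinary $z$ has coordinates $x_j \in \C((s))^\times$ for all
$j$, defined from any chart containing it by the rule
$x_j = h_jx_{j+1}$. It lies in $\U_j$ exactly when
$v(x_j) \geq 0 \geq v(x_{j+1})$. In particular, it is determined by
$z$ and any one of the $x_j$.

Let $\widehat{\CC}$ be the completion of $\CC$ along $T$. Since $T$ is
simply connected, $f$ lifts to a morphism
$g: \widehat{\CC} \rightarrow \W$.

\begin{proposition}\label{equation}
  The function $g^*z$ gives a bijection from the set of sections of
  $\CC$ over $A$ that meet $T$ to $sA$. Let $P(z)$ be the image in
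  $\W$ of the section with parameter $z$. There are a unit $u \in R$
  and a sequence $\nu_i \in \{0,1\}$, with $\nu_i=1$ for $i \ll 0$ and
  $\nu_i = 0$ for $i \gg 0$, such that for ordinary $z$ the coordinate
  $x_j$ of $P(z)$ is the value at $z$ of
  \begin{equation}\label{xi}
  \xi_j = u \prod_{i \geq j,\ \nu_i = 1} h_i \ \Big/ \prod_{i<j,\ \nu_i=0} h_i .
  \end{equation}
\end{proposition}

\noindent {\bf Proof:} By Lemma \ref{limit} and the theorem on formal
functions, $H^0(\widehat{\CC},\O)$ is the completed local ring $R'$ of
$\P^1_A$ at the image of $T$. Its reduction modulo $s$ is the completed
local ring of $C_0$. Since $C_0$ maps to a section of $\pi$, the
function $g^*z$ restricts to a local parameter on $C_0$. Hence
$g^*: R \rightarrow R'$ is an isomorphism, and we use it to identify
the two rings. Sections of $\P^1_A$ lift uniquely to $\CC$, which
proves the first assertion.

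Choose $\mu$ so that $g$ maps into the union of the $\U_i$ with
$|i| \leq \mu$. The functions $x_{-\mu}$ and $y_\mu$ extend to this
union. On $\U_i$ they are given by
$$x_{-\mu} = h_{-\mu} \cdots h_{i-1}\, x_i, \qquad y_\mu = y_i\, h_{i+1} \cdots h_\mu .$$
Pulling back, we obtain a factorization
$$(g^*x_{-\mu})(g^*y_\mu) = h_{-\mu} \cdots h_\mu$$
in the unique factorization domain $R$. By Proposition
\ref{normalform} the $h_i$ are pairwise non-associate primes. Hence
$g^*x_{-\mu} = u \prod_{|i| \leq \mu} h_i^{\nu_i}$ with
$\nu_i \in \{0,1\}$. Set $\nu_i = 1$ for $i < -\mu$ and $\nu_i=0$ for
$i>\mu$. This gives (\ref{xi}) for $j=-\mu$. The other cases follow
because $\xi_j = h_j\xi_{j+1}$. $\Box$

\begin{definition}
  An {\bf inversion} of the tail $T$ is a pair of integers $a>b$ with
  $\nu_a=1$ and $\nu_b=0$. Its {\bf length} is $a-b$.
\end{definition}

\noindent {\bf Remark.} The sequence $\nu$ is the usual encoding of
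the boundary of a Young diagram. Inversions correspond to boxes, and
their lengths are the hook lengths.

\section{Examples of Locating the Nodes}

In this section we show in two examples how (\ref{xi}) produces the
nodes of $C$. Two parameters have the same image in $\X$ if the
corresponding points of $\W$ differ by a power of $\sigma$. So we
intersect $P$ with $\sigma^l P$. The calculations are justified in
\S 5.1. The letter $w$ stands for various units of $R$. \medskip

\noindent {\bf Example 1: A reduced fiber.} Take
$\nu = \cdots 1\,1\,0\,1\,0\,0 \cdots$ with the first zero at $i=0$.
The only inversion is $(1,0)$. The section $P$ meets $\sigma P$ where
$$w h_1 = h_0h_2.$$
This equation has one root in $sA$, and $z - \lambda_1$ has the order
of $\epsilon^2$ there. The other branch through the same point has
$z - \lambda_0$ of the order of $\epsilon^2$. This is the node of
$\Phi$ surviving on $C$. \medskip

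\noindent {\bf Example 2: A quadruple fiber.} Take
$\nu = \cdots 1\,1\,0\,0\,1\,1\,0\,0 \cdots$, again with the first
zero at $i=0$. The tail has degrees $1,2,1$ over
$\Gamma_1,\Gamma_2,\Gamma_3$, so the limit of $C$ contains $4\Phi$.
The equations for $l=1,2,3$ are
$$wh_2 = h_0h_4, \qquad wh_2h_3 = h_0h_1h_4h_5, \qquad wh_3 = h_0h_1h_5h_6.$$
They have one, two and one roots. These correspond to the inversions
$(2,1)$, $(2,0)$, $(3,1)$ and $(3,0)$. The first two roots are both
close to $\lambda_2$, but at distances of order $\epsilon^2$ and
$\epsilon^3$. This difference of scale is what rules out a triple
point. \medskip

\noindent {\bf A non-example.} The class
$11H - 5E_1 - 3(E_2 + \cdots + E_{10})$ on $X_{10}$ has degree one. If
the first nine points specialize to the base points of a pencil, this
class meets the fibers four times. The horizontal part of the limit
need not be a section, and it can have singularities of its own. The
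analysis of the tails says nothing about them.

\section{The Singularities of Rational Curves}

In this section we prove the two nodality statements used in \S 6.

\subsection{Counting nodes on rigid curves}

We keep the notation of \S 3.

\begin{lemma}\label{degree}
  The tail $T$ has at least $k_T$ inversions.
\end{lemma}

\noindent {\bf Proof:} Let $k_j$ be the degree of $T$ over $\Gamma_j$,
so that $k_T = \sum k_j$. Let $\alpha_j$ and $\gamma_j$ be the numbers
of factors $h_i$ in the numerator and in the denominator of
(\ref{xi}). We claim that $k_j \leq \min(\alpha_j,\gamma_j)$.

Choose $c \in \C^\times$ outside a suitable countable set. Then the
point $x_j=c$ of $\Gamma_j$ has $k_j$ preimages in $T$. They are
smooth points of $\CC_0$, and $x_j - c$ and $s$ are formal coordinates
on $\CC$ at each of them. We may also assume that $c \neq u(0,0)$ and
that no $P(\lambda_i)$ specializes to this point of $\Gamma_j$. The
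equation $x_j = c$ thus defines $k_j$ distinct sections of $\CC$.
Their parameters are ordinary and satisfy $\xi_j(z)=c$. Clearing the
denominator gives a power series whose reduction modulo $s$ is
$$u(z,0)\,z^{\alpha_j} - c\,z^{\gamma_j}.$$
By Weierstrass preparation it has at most $\min(\alpha_j,\gamma_j)$
roots in $sA$. This proves the claim.

It remains to see that $\sum_j \min(\alpha_j,\gamma_j)$ is the number
of inversions. Both numbers are zero if $\nu$ is non-increasing.
Otherwise $(\nu_{j-1},\nu_j) = (0,1)$ for some $j$. Exchanging these
two entries removes one inversion, lowers $\alpha_j$ and $\gamma_j$ by
one, and leaves the other $\alpha_i$ and $\gamma_i$ unchanged. We
conclude by induction. $\Box$

\begin{lemma}\label{nodes}
  Let $(a,b)$ be an inversion of length $l$. There are ordinary
  parameters $z,z'$ with $P(z) = \sigma^l P(z')$ and
  \begin{equation*}
  \begin{split}
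  v(h_a(z)) = (l+1)\,v(\epsilon), & \qquad v(h_i(z)) = v(\epsilon) \ \mbox{ for } i \neq a, \\
  v(h_b(z')) = (l+1)\,v(\epsilon), & \qquad v(h_i(z')) = v(\epsilon) \ \mbox{ for } i \neq b.
  \end{split}
  \end{equation*}
\end{lemma}

\noindent {\bf Proof:} By (\ref{tau}), $\tau$ is a bijection of $sA$.
Given $z \in sA$, put $z' = \tau^{-l}(z)$, so that $P(z)$ and
$\sigma^lP(z')$ have the same coordinate $z$. By Proposition
\ref{normalform}, the series $h_{i-l}(z')$ is a unit of $R$ times
$h_i(z)$. By the same proposition, for ordinary $z$ the coordinate
$x_j$ of $\sigma^lP(z')$ is a unit of $R$ times $\xi_{j-l}(z')$. This
is an expression of the form (\ref{xi}) in $z$, with another unit and
with $\nu_i$ replaced by $\nu_{i-l}$. The ratio of the coordinates
$x_j$ of the two points is therefore
$w \prod_i h_i^{\nu_i - \nu_{i-l}}$ with $w \in R^\times$. Put
$$I = \{ i : \nu_i = 1,\ \nu_{i-l}=0 \}, \qquad J = \{ i : \nu_i = 0,\ \nu_{i-l}=1 \}.$$
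These sets are finite and disjoint, and $a \in I$. Since
$\sum_i (\nu_{i-l} - \nu_i) = l$, we have $|J| = |I| + l$. We need an
ordinary root of
\begin{equation}\label{intersection}
w \prod_{i \in I} h_i = \prod_{i \in J} h_i.
\end{equation}

Substitute $z = \lambda_0 + \epsilon \zeta$. By Proposition
\ref{normalform}, $h_i/\epsilon \equiv \zeta - i$ modulo $s$. After
division by $\epsilon^{|I|}$, equation (\ref{intersection}) is an
equation in the $s$-adic completion of $A[\zeta]$, and it reduces
modulo $s$ to
$$w(0,0) \prod_{i \in I} (\zeta - i) = 0.$$
The root $\zeta=a$ is simple, so it lifts to $A$ by Hensel's lemma. At
the resulting $z$ we have $v(h_i) = v(\epsilon)$ for $i \neq a$.
Comparing valuations in (\ref{intersection}) gives
$v(h_a) = (l+1)v(\epsilon)$. In particular $z$ is ordinary. The
statement for $z'$ follows from $v(h_{i-l}(z')) = v(h_i(z))$. $\Box$

\begin{theorem}\label{rigid}
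  For $r \leq 9$, every rational curve of degree one on $X_r$ is
  nodal.
\end{theorem}

\noindent {\bf Proof:} By blowing up further very general points off
the curve, we may assume $r=9$. We degenerate the curve $C$ as in
\S 3.1. For each inversion of each tail, Lemma \ref{nodes} gives two
points of the normalization with the same image in $C$.

All these points are distinct. Indeed, points coming from different
tails specialize to different points of $\P^1_A$. Within one tail,
$v(\epsilon)>0$, so the valuations of the $h_i$ at such a point single
out one index $i$ and determine the length $l$. If $\nu_i=1$, the point
is the parameter $z$ of the inversion $(i,i-l)$. If $\nu_i=0$, it is
the parameter $z'$ of the inversion $(i+l,i)$.

By Lemmas \ref{limit} and \ref{degree}, the number of these disjoint
pairs is at least the arithmetic genus of $C$. Lemma \ref{pairs} shows
that $C$ is nodal. $\Box$ \smallskip

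\noindent {\bf Remark.} Lemma \ref{pairs} also forces equality
throughout the proof of Lemma \ref{degree}. So
$k_j = \min(\alpha_j,\gamma_j)$, and the nodes of $C$ are in bijection
with the boxes of the Young diagrams of the tails.

\subsection{Curves that move}

\begin{proposition}\label{moving}
  Let $\beta$ be a class of degree $m$ on $X_r$. Assume that
  $m \geq 3$, or that $m=2$ and $r \leq 9$. Then the general member of
  every component of $M^*(X_r,\beta)$ has nodal image.
\end{proposition}

\noindent {\bf Proof:} Suppose this fails for a component $M$. By
Lemma \ref{immersed} its general member $f$ is an immersion with
$\NN_f \cong \O_{\P^1}(m-2)$. So its image has two tangent branches or
three concurrent branches. After replacing $M$ by an \'etale cover of
an open subset, we may mark these branches by disjoint sections $t_i$
of the universal curve. Let $p: M \rightarrow X_r$ be their common
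image. Differentiating $f(t_i)=p$, we find for every tangent vector
$\eta \in H^0(\NN_f)$ that
\begin{equation}\label{velocity}
\eta(t_i) \mbox{ is the image of } dp(\eta) \mbox{ in } \NN_f|_{t_i}.
\end{equation}

\noindent {\bf Degree at least three.} If two branches are tangent,
(\ref{velocity}) shows that $\eta(t_1)=0$ implies $\eta(t_2)=0$. This
is impossible because $\NN_f$ has positive degree.

Suppose three branches are concurrent. If $m \geq 4$, the three values
$\eta(t_i)$ can be prescribed freely, whereas (\ref{velocity})
confines them to a subspace of dimension at most two. If $m=3$, a
section of $\NN_f$ with three zeros vanishes. Hence $dp$ is injective
and $p$ is dominant. Blowing up a very general point in the image of
$p$ gives a rational curve of degree $\leq 0$ on $X_{r+1}$, contrary
to Lemma \ref{positive}. \smallskip

\noindent {\bf Degree two.} By blowing up further very general points
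we may assume $r=9$. Now $M$ is a curve, and a non-zero section $\eta$
of $\NN_f$ has no zeros. Hence no point lies on all the curves of the
family. Only finitely many points $e \in E$ satisfy
$\O_E(2e) \cong \beta|_E$, so the general member meets $E$ in two
distinct points. In particular $p \notin E$ for the general member.
Moreover $p$ is not constant. By Lemma \ref{positive} the closure of
its image contains a point $e \in E$.

Choose a family of stable maps $f: \CC \rightarrow X_9$ over a disk
$\Delta$ with coordinate $s$, such that the punctured disk maps to $M$
without ramification and $p(s) \rightarrow e$. We shrink $\Delta$
freely. The divisor $f_*[\CC_0]$ does not contain $E$ and has
intersection number two with it. By semicontinuity of multiplicity,
three concurrent branches are impossible. So we are in the case of two
tangent branches, and the divisor $f^*E$ on $\CC_0$ lies entirely over
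$e$.

By Lemma \ref{positive} and stability, $\CC_0$ is either irreducible
or has two components of degree one, and no component is contracted.
In both cases $\omega_{\CC/\Delta}(f^*E)$ has degree zero on every
component. It therefore has a nowhere vanishing section $\omega$.

Let $y$ be a local equation of $E$ at $e$, and let $Z \subset \CC_0$
be the finite set over $e$. Near $Z$ the map $(y \circ f,\, s)$ is
finite and flat of degree two. Let $\iota$ be its involution. It
preserves $f^*E$ and the fibers of $\CC$, so
$$\iota^*\omega = \varphi\,\omega$$
for a holomorphic function $\varphi$ near $Z$. For $s \neq 0$ the form
$\omega$ has two simple poles on $\CC_s$. They are exchanged by
$\iota$ and have opposite residues, so $\varphi=-1$ at both. By
continuity $\varphi=-1$ on $Z$.

On the other hand, the points $t_1(s) \neq t_2(s)$ approach $Z$ and
have the same value of $y$. So $\iota$ exchanges them, and $y \circ f$
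is a local coordinate on $\CC_s$ at each. Let $\partial_1,\partial_2$
be the corresponding coordinate vectors. Then
$d\iota(\partial_1) = \partial_2$. Since the branches are tangent, we
also have $df(\partial_1) = df(\partial_2)$.

Let $\Omega$ be a two-form on $X_9$ with divisor $-E$, and let
$\eta \neq 0$ be the normal vector field of the family at $s$. The
one-form $\Omega(\eta, df(\cdot))$ is a non-zero section of
$\omega_{\CC_s}(f^*E)$, hence a constant multiple of $\omega$. By
(\ref{velocity}) it takes the same value on $\partial_1$ and
$\partial_2$. Therefore $\varphi(t_1(s))=1$. Letting $s$ tend to zero
contradicts $\varphi|_Z=-1$. $\Box$

\section{Gromov-Witten Invariants of $X_r$}

In this section we deduce the enumerative meaning of the invariants.
Recall that $N_\beta$ is the integral of $n$ point classes over the
virtual fundamental class of $\overline{M}_{0,n}(X_r,\beta)$, where
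$n = -K \cdot \beta - 1$.

\begin{theorem}\label{main}
  Let $\beta = dH - \sum_{i=1}^r a_iE_i$ with $d>0$, $a_i \geq 0$ and
  $n \geq 0$. Assume that
  \begin{enumerate}
  \item at most nine of the $a_i$ exceed two, or
  \item $n \geq 2$.
  \end{enumerate}
  Then $N_\beta$ is the number of rational curves of class $\beta$ on
  $X_r$ through $n$ general points, and all these curves are nodal. In
  particular, the conclusion always holds when $r = 9$.
\end{theorem}

\noindent {\bf Proof:} Put $r' = r$ in case 2. In case 1 put
$r' = \min(r,9)$ and number the points so that $a_i \leq 2$ for
$i>r'$. \smallskip

\noindent {\bf Claim 1:} Every rational curve of class $\beta$ through
$n$ general points is nodal. \smallskip

Let $\beta'$ be the push-forward of $\beta$ to $X_{r'}$. Its degree is
$m' = n + 1 + \sum_{i>r'} a_i$. If $m'=1$, every member of
$M^*(X_{r'},\beta')$ has nodal image by Theorem \ref{rigid}. If
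$m' \geq 2$, the members with non-nodal image depend on at most $m'-2$
parameters, by Lemma \ref{immersed} and Proposition \ref{moving}.

For a fixed reduced curve and $a \leq 2$, the points of the surface at
which it has multiplicity $a$ depend on at most $2-a$ parameters.
Consider the tuples consisting of a non-nodal member, a point of
multiplicity $a_i$ for each $i>r'$, and $n$ further points of the
curve. They depend on at most
$$m' - 2 + \sum_{i>r'}(2-a_i) + n = 2(r-r') + 2n - 1$$
parameters. So no such tuple lies over a general choice of the
$r-r'+n$ points. The curves in the claim are therefore proper
transforms of nodal curves, and are nodal. \smallskip

\noindent {\bf Claim 2:} $N_\beta$ is the number of these curves.
\smallskip

If $n>0$, this is Theorem \ref{GPthm}. Suppose $n=0$. By Lemma
\ref{positive} and stability, every stable map $f$ of class $\beta$
has irreducible domain and is birational onto its image. By Claim 1 it
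is an immersion, so $\NN_f \cong \O_{\P^1}(-1)$. Both $H^0(\NN_f)$ and
$H^1(\NN_f)$ vanish. Hence $\overline{M}_{0,0}(X_r,\beta)$ consists of
finitely many reduced, unobstructed points without automorphisms, and
each contributes one to $N_\beta$. $\Box$ \smallskip

Combining Theorem \ref{main} with (\ref{BLformula}), we see that the
coefficient of $q^k$ in $\prod (1-q^j)^{-12}$ is the number of
rational plane curves of degree $3k$ with multiplicity $k$ at eight
very general points and $k-1$ at a ninth. The proper transform of each
of them has exactly $k$ nodes and no other singularities. The first
values are listed below. Those with $k \geq 4$ are not covered by
Theorem \ref{GPthm}. \bigskip

\centerline{\begin{tabular}{|c|c|c|c|c|c|c|c|} \hline
$k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
$N_{\beta_k}$ & 12 & 90 & 520 & 2535 & 10908 & 42614 & 153960 \\ \hline
\end{tabular}}

\begin{thebibliography}{EGA}

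\bibitem[AC]{AC} E. Arbarello and M. Cornalba. Footnotes to a paper of
  Beniamino Segre. {\it Math. Ann.} {\bf 256} (1981), 341--362.

\bibitem[BL]{BL} J. Bryan and N. C. Leung. The enumerative geometry of
  K3 surfaces and modular forms. {\it J. Amer. Math. Soc.} {\bf 13}
  (2000), 371--410.

\bibitem[Ch]{Chen} X. Chen. A simple proof that rational curves on K3
  are nodal. {\it Math. Ann.} {\bf 324} (2002), 71--104.

\bibitem[DS]{DS} T. Dedieu and E. Sernesi. Equigeneric and
  equisingular families of curves on surfaces. {\it Publ. Mat.} {\bf
  61} (2017), 175--212.

\bibitem[EGA]{EGA} A. Grothendieck. \'El\'ements de g\'eom\'etrie
  alg\'ebrique III, premi\`ere partie. {\it Publ. Math. IH\'ES} {\bf
  11} (1961).

\bibitem[FP]{FP} W. Fulton and R. Pandharipande. Notes on stable maps
  and quantum cohomology. In {\it Algebraic geometry, Santa Cruz
  1995}, Proc. Sympos. Pure Math. {\bf 62}, Part 2, 45--96. Amer.
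  Math. Soc., 1997.

\bibitem[GP]{GP} L. G\"ottsche and R. Pandharipande. The quantum
  cohomology of blow-ups of $\P^2$ and enumerative geometry. {\it J.
  Differential Geom.} {\bf 48} (1998), 61--90.

\bibitem[IKS]{IKS} I. Itenberg, V. Kharlamov and E. Shustin.
  Welschinger invariants revisited. In {\it Analysis meets geometry},
  239--260. Birkh\"auser, 2017.

\bibitem[V]{Vakil} R. Vakil. Counting curves on rational surfaces.
  {\it Manuscripta Math.} {\bf 102} (2000), 53--84.

\end{thebibliography}

\end{document}
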